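\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathcal K}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\dc}{\delta_{\mathrm c}}
\newcommand{\qedblack}{\hfill\ensuremath{\blacksquare}}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{obs}[teo]{Observation}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[teo]
\newtheorem{remark}[teo]{Remark}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\begin{document}
\title{On graphs of bounded degree and the monoids they represent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph \emph{represents} a monoid $M$ if its endomorphism monoid is isomorphic to $M$. Babai and Pultr [J.~Comb.~Theory, Ser.~B, 1980] proved that graphs of bounded degree cannot represent all finite monoids. We characterise the classes of monoids that they can represent. Let $\kappa(M)$ be the least $k\geq 2$ such that every right translation of $M$ is a composition of at most $k$-to-one maps of left $M$-sets. We show that the least $d\geq 3$ for which a connected graph of maximum degree at most $d$ represents $M$ is $\kappa(M)$ or $\kappa(M)+1$, and we extend this to disconnected graphs. In particular, a class closed under adjoining a zero can be represented with bounded degree if and only if its members act faithfully on trees of bounded degree. We find the exact degree for a family that contains all commutative monoids. This gives a negative answer to a question of Knauer and Puig i Surroca [J.~Graph Theory, 2025] about commutative regular monoids. We also show that $\DA$ is the largest pseudovariety of aperiodic monoids that can be represented with bounded degree.
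\end{abstract}

\begin{center}
\small\textbf{Mathematics Subject Classifications:} 05C25, 20M30, 20M07, 05C60

\textbf{Keywords:} graph endomorphisms, monoids, bounded degree, left congruences
\end{center}

\section{Introduction}

Graphs, monoids and categories are finite throughout.

By a theorem of Frucht~\cite{F49}, cubic graphs suffice to realise all groups as automorphism groups, and Hell and Ne\v{s}et\v{r}il~\cite{HN73} prove that they also realise all groups as endomorphism monoids. Say that a graph $G$ \emph{represents} a monoid $M$ if $\End(G)\cong M$. Hedrl\'in and Pultr~\cite{HP64,HP65} show that every monoid is represented by some graph, and Knauer and Puig i Surroca~\cite{KPreg} show that this graph can be taken to be regular. However, its degree has to depend on the monoid: Babai and Pultr~\cite{BP80} prove that every graph occurs as a topological minor in all representations of a suitable monoid.

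This raises the problem of deciding which classes of monoids can be represented by graphs of bounded degree. The best results that we know of are in~\cite{KPsparse}. There it is shown that semilattices, $k$-cancellative monoids, and rectangular bands with an adjoined identity can be so represented, and that completely regular monoids cannot. The authors ask what happens for other classes, and in particular for commutative regular monoids~\cite[Section~7]{KPsparse}. Here we answer the question for all classes.

Graphs of maximum degree at most $2$ are unions of paths and cycles, so we only consider degree bounds $d\geq 3$. Let $\delta(M)$ be the least $d\geq 3$ such that $M$ is represented by a graph of maximum degree at most $d$. Define $\dc(M)$ in the same way for connected graphs.

A \emph{left congruence} on $M$ is an equivalence relation preserved by left multiplication. For $c\in M$, an example is $\ker c=\{(a,b)\mid ac=bc\}$. A \emph{$k$-chain} for a left congruence $\theta$ is a sequence of left congruences
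\[\theta_0\subseteq\theta_1\subseteq\dots\subseteq\theta_n=\theta\]
such that $\theta_0$ is equality and each class of $\theta_t$ is a union of at most $k$ classes of $\theta_{t-1}$. The \emph{branching number} $\kappa(M)$ is the least $k\geq 2$ such that $\ker c$ has a $k$-chain for every $c\in M$. The $k$-cancellative case corresponds to chains with a single step. We write $M^0$ for $M$ with a new zero adjoined, even if $M$ already has a zero.

Our main result determines the required degree up to one:

\begin{restatable}{teo}{mainthm}\label{thm:main}
For every monoid $M$, both $\dc(M)$ and $\delta(M^0)$ belong to $\{\kappa(M),\kappa(M)+1\}$.
\end{restatable}

Both values occur. Theorem~\ref{thm:disconnected} gives the corresponding statement for $\delta(M)$, in terms of the branching number of a category. For classes such as commutative, inverse, aperiodic or completely regular monoids, the answer takes a simpler form:

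\begin{restatable}{teo}{classes}\label{thm:classes}
Let $\mathcal M$ be a class of monoids such that $M\in\mathcal M$ implies $M^0\in\mathcal M$. The following are equivalent:
\begin{enumerate}
\item $\mathcal M$ can be represented by graphs of bounded degree;
\item $\mathcal M$ can be represented by connected graphs of bounded degree;
\item $\kappa$ is bounded on $\mathcal M$;
\item there is a $d$ such that every $M\in\mathcal M$ is isomorphic to a submonoid of $\End(T)$ for a tree $T$ of maximum degree at most $d$.
\end{enumerate}
\end{restatable}

In many cases the degree can be read off exactly. Let $\DS$ be the class of monoids whose regular $\mathcal J$-classes are closed under multiplication, and let $\DA$ consist of its aperiodic members~\cite{Sch76}. All commutative and all completely regular monoids are in $\DS$, and all $\mathcal J$-trivial, $\mathcal L$-trivial and $\mathcal R$-trivial monoids are in $\DA$. Let $p(M)$ be the largest prime $p$ such that $gm=m$ for some $m\in M$ and some element $g$ of order $p$ in a subgroup of $M$. If there is no such prime, set $p(M)=2$.

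\begin{restatable}{teo}{exact}\label{thm:exact}
If $M\in\DS$ and all subgroups of $M$ are nilpotent, then $\dc(M)=\delta(M^0)=p(M)+1$.
\end{restatable}

So every monoid in $\DA$ is represented by a connected subcubic graph. On the other hand, for a prime $p$ the commutative regular monoid $(\mathbb Z_p^0)^0$ needs degree $p+1$, which answers the question from~\cite{KPsparse} in the negative. The next two results show that neither hypothesis of Theorem~\ref{thm:exact} can be dropped.

\begin{restatable}{teo}{pseudo}\label{thm:pseudo}
Let $d\geq 3$, and let $\mathbf V$ be a pseudovariety of monoids that contains a non-group and whose groups are nilpotent. Then $\mathbf V$ can be represented by graphs of maximum degree at most $d$ if and only if $\mathbf V\subseteq\DS$ and $\mathbf V$ contains no group of prime order $p\geq d$.
\end{restatable}

In particular, a pseudovariety of aperiodic monoids can be represented with bounded degree exactly when it is contained in $\DA$. As far as we know, all earlier obstructions to bounded degree came from large subgroups.

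\begin{restatable}{teo}{creg}\label{thm:creg}
Let $\mathbf H$ be a pseudovariety of groups. The completely regular monoids with all subgroups in $\mathbf H$ can be represented by graphs of bounded degree if and only if the groups in $\mathbf H$ are nilpotent and only finitely many primes divide their orders.
\end{restatable}

Our construction takes its plan from~\cite{KPreg}. There, the coloured Cayley graph of $M$ is enlarged by further sets of vertices on which $M$ acts, so that the degrees become equal and no new endomorphisms appear. Then the arcs are replaced by gadgets that are held in place by their shortest odd cycles. We use enlargements of this kind to make the degrees small: inserting the quotients $M/\theta_t$ along the arcs spreads a large indegree over a tree. The lower bound shows that no other method can save more than one unit of degree.

We fix notation in Section~2 and prove the lower bounds in Section~3. The construction and the proofs of Theorems~\ref{thm:main} and~\ref{thm:classes} are in Section~4. Section~5 proves Theorems~\ref{thm:exact}--\ref{thm:creg}, and Section~6 lists what remains open.

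\section{Terminology and notation}

Graphs are simple and non-empty. We write $\Hom(G,H)$ for the set of edge-preserving maps $V(G)\to V(H)$, and $\End(G)=\Hom(G,G)$. Maps are composed from right to left. The \emph{odd girth} of a graph is the least length of an odd cycle in it.

A \emph{binary $I$-system} $D$ consists of a vertex set $V(D)$ and, for each \emph{colour} $i\in I$, a set of ordered pairs of vertices, the \emph{arcs} of colour $i$. Homomorphisms of systems preserve arcs and their colours. Indegree and outdegree count the arcs of all colours, and their sum is the \emph{total degree}. Connectivity refers to the underlying undirected graph.

A \emph{subgroup} of a monoid is a subsemigroup that is a group; its identity can be any idempotent. A monoid is \emph{aperiodic} if its subgroups are trivial, and \emph{completely regular} if it is a union of subgroups. A \emph{pseudovariety} is a class closed under submonoids, quotients and finite direct products. An \emph{$M$-set} is a finite set with a left action of $M$, and a \emph{congruence} on it is an equivalence relation preserved by the action.

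Green's relations $\mathcal L$, $\mathcal R$ and $\mathcal J$ relate $a$ and $b$ if $Ma=Mb$, $aM=bM$ and $MaM=MbM$, respectively. A $\mathcal J$-class is \emph{regular} if it contains an idempotent. We use the following standard facts about a $\mathcal J$-class $J$ of a finite monoid, see~\cite[Appendix~A]{RS09}.
\begin{enumerate}[label=(G\arabic*)]
\item If $b,ab\in J$, then $ab\mathrel{\mathcal L}b$.
\item Every $\mathcal L$-class in $J$ meets every $\mathcal R$-class in $J$.
\item If $a,b,ab\in J$, then $J$ is regular. If $J$ is regular, then each $\mathcal L$-class in $J$ contains an idempotent.
\item If $e\in J$ is idempotent, then $eMe\cap J$ is a group with identity $e$.
\end{enumerate}

To deal with disconnected graphs we extend the branching number to a category $\K$. For an object $i$, let $\K_i$ be the set of morphisms with domain $i$. A \emph{left congruence} on $\K_i$ is an equivalence relation that only relates morphisms with the same codomain, and that relates $ma$ and $mb$ whenever it relates $a$ and $b$ and these composites are defined. Each morphism $c:j\to i$ gives a left congruence $\ker c=\{(a,b)\mid ac=bc\}$ on $\K_i$. Now $k$-chains and $\kappa(\K)$ are defined as before. A monoid is a category with one object, and for it the two definitions agree.

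\section{Monoids that need large degree}

The first lemma is an analogue for homomorphisms of the familiar argument that restricts vertex stabilisers in connected graphs of bounded degree, see~\cite{BL73,Luks82}.

\begin{lemma}\label{lem:lower}
Let $d\geq 2$, and let $\K$ be a category whose objects are connected graphs of maximum degree at most $d$ and whose morphisms are some of the homomorphisms between them. Then $\kappa(\K)\leq d$. In particular, $\kappa(M)\leq d$ for every submonoid $M$ of the endomorphism monoid of such a graph.
\end{lemma}
\begin{proof}
Let $c:H\to G$ be a morphism of $\K$. Since $G$ is connected, there are sets
\[c(V(H))=S_0\subset S_1\subset\dots\subset S_n=V(G)\]
such that each $S_{t+1}$ arises from $S_t$ by adding one vertex with a neighbour in $S_t$. Let $\eta_t$ relate two morphisms with domain $G$ if they have the same codomain and agree on $S_t$. This is a left congruence, $\eta_0=\ker c$, and $\eta_n$ is equality.

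Let $w$ be the vertex of $S_{t+1}\setminus S_t$ and let $v\in S_t$ be adjacent to $w$. All morphisms in a class of $\eta_t$ send $v$ to the same vertex, and they send $w$ to one of its at most $d$ neighbours. So this class is a union of at most $d$ classes of $\eta_{t+1}$. Hence $\eta_n\subseteq\dots\subseteq\eta_0$ is a $d$-chain for $\ker c$.
\end{proof}

For elements of prime order one more neighbour is needed.

\begin{lemma}\label{lem:prime}
Let $d\geq 3$ and let $G$ be a connected graph of maximum degree at most $d$. Then $p(M)+1\leq d$ for every submonoid $M$ of $\End(G)$.
\end{lemma}
\begin{proof}
We can assume that $p=p(M)\geq 3$, so $G$ has an edge. Let $g$ have order $p$ in a subgroup with identity $e$, and let $gm=m$. The image of $e$ induces a connected subgraph $G'$, on which $g$ acts as an automorphism of order $p$. The image of $m$ contains an edge, lies in $G'$, and is fixed pointwise by $g$. Among the components of the subgraph of $G'$ induced by the fixed points of $g$, let $F$ be the one containing this edge. As $F\neq G'$, some $v\in V(F)$ has a neighbour $w$ in $G'$ that is not fixed. Then $v$ is adjacent to the $p$ vertices in the orbit of $w$, and also to a vertex of $F$.
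\end{proof}

Adjoining a zero lets us apply these bounds to disconnected graphs.

\begin{lemma}\label{lem:zero}
If $\End(G)\cong M^0$, then $M$ is isomorphic to a submonoid of $\End(C)$ for some component $C$ of $G$.
\end{lemma}
\begin{proof}
Let $z$ be the zero of $\End(G)$, and call a component \emph{active} if $z$ moves one of its vertices. There is an active component $C$, because $z\neq\id$. Suppose that $C'$ is another one. Let $a$ be the identity on $C$ and agree with $z$ elsewhere, and let $b$ be the identity on $C'$ and agree with $z$ elsewhere. Both are endomorphisms different from $z$. On $C'$ we have $ab=a=z$, and outside $C'$ we have $ab=az=z$. This is impossible, since in $M^0$ a product of non-zero elements is non-zero.

So $z$ fixes every vertex outside $C$. Then so does every endomorphism $m$, because $mz=z$. If $m$ sends $C$ into another component, then $m=zm=z$. Hence all endomorphisms other than $z$ map $C$ into itself, and they are determined by their restrictions to $C$.
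\end{proof}

We will bound the branching number from below as follows.

\begin{obs}\label{obs:jump}
Let $Y\subseteq M$ lie in one class of $\ker c$ for some $c\in M$. If every left congruence that relates two distinct elements of $Y$ relates all elements of $Y$, then $\kappa(M)\geq|Y|$.
\end{obs}

Indeed, in any chain for $\ker c$, the elements of $Y$ pass from $|Y|$ different classes to a single class in one step.

For example, let $B$ consist of the $n\times n$ matrix units $e_{ij}$, the zero matrix and the identity matrix. Take $c=0$ and $Y=\{0,e_{11},\dots,e_{n1}\}$. If a left congruence relates $e_{i1}$ to another element of $Y$, then multiplying by $e_{li}$ shows that it relates $e_{l1}$ to $0$, for every $l$. So $\kappa(B)>n$. By Lemmas~\ref{lem:lower} and~\ref{lem:zero}, every graph representing the aperiodic inverse monoid $B^0$ has a vertex of degree greater than $n$, for $n\geq 2$.

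\section{Monoids from graphs of small degree}

As in~\cite{KPreg}, we first solve the problem for binary systems (Section~\ref{sec:systems}) and then pass to graphs (Section~\ref{sec:gadgets}). The two steps are combined in Section~\ref{sec:proofs}.

\subsection{Representing categories with binary systems}\label{sec:systems}

The coloured Cayley graph of a monoid has an arc of colour $c$ from $a$ to $ac$. We replace each of its vertices by a directed cycle, which is a classical way of separating the colours. Then we route the arcs of colour $c$ through the classes of a chain for $\ker c$.

\begin{lemma}\label{lem:systems}
Let $\K$ be a category and $k=\kappa(\K)$. There is a finite set $I$ and, for each object $y$, a connected binary $I$-system $D_y$ such that
\begin{enumerate}
\item every vertex of $D_y$ has indegree and outdegree at least $1$, and total degree at most $k+1$;
\item there are bijections $m\mapsto\varphi_m$ from the morphisms $y\to y'$ of $\K$ to $\Hom(D_y,D_{y'})$ that preserve composition and identities.
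\end{enumerate}
\end{lemma}
\begin{proof}
For each morphism $c$ choose a $k$-chain $\theta^c_0\subseteq\dots\subseteq\theta^c_n=\ker c$. By repeating terms, we can use the same $n\geq 1$ for all $c$. When $c$ is clear, $[a]_t$ denotes the class of $a$ in $\theta^c_t$.

For an object $i$, let $P_i$ consist of a symbol $c^-$ for each morphism $c$ with codomain $i$ and a symbol $c^+$ for each morphism $c$ with domain $i$. Then $|P_i|\geq 2$. Let $\sigma$ permute each of the sets $P_i$ cyclically. The system $D_y$ has the vertices
\begin{align*}
&(\pi,a) &&\text{for each object $i$, each $\pi\in P_i$ and each $a:i\to y$,}\\
&(c,t,[a]_t) &&\text{for each $c:j\to i$, each $1\leq t\leq n$ and each $a:i\to y$.}
\end{align*}
We also write $(c,0,[a]_0)$ for $(c^-,a)$. The arcs are
\begin{align*}
(\pi,a)&\to(\sigma(\pi),a) &&\text{of colour $\pi$,}\\
(c,t-1,[a]_{t-1})&\to(c,t,[a]_t) &&\text{of colour $(c,t)$, for $1\leq t\leq n$,}\\
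(c,n,[a]_n)&\to(c^+,ac) &&\text{of colour $(c,n+1)$.}
\end{align*}
Since $\theta^c_n=\ker c$, the map $[a]_n\mapsto ac$ is well defined and injective.

A vertex $(\pi,a)$ lies on a directed cycle and is incident with at most one further arc. So its total degree is at most $3\leq k+1$. A vertex $(c,t,[a]_t)$ with $t\geq 1$ has outdegree $1$ and indegree between $1$ and $k$. This proves (i).

Every vertex is joined by a path to one of the form $(\pi,a)$, and the vertices $(\pi,a)$ with a fixed $a$ form a cycle. Taking $c=a$, we find a path from $(a^-,\id_y)$ to $(a^+,a)$. So $D_y$ is connected.

For $m:y\to y'$ put
\[\varphi_m(\pi,a)=(\pi,ma)\qquad\text{and}\qquad\varphi_m(c,t,[a]_t)=(c,t,[ma]_t).\]
This is well defined because $\theta^c_t$ is a left congruence, and it preserves all arcs. The assignment $m\mapsto\varphi_m$ preserves composition and identities. It is injective, as one sees by taking $a=\id_y$.

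Finally, let $\varphi\in\Hom(D_y,D_{y'})$. The tails of the arcs of colour $\pi$ are exactly the vertices with first entry $\pi$. Hence $\varphi(\pi,a)=(\pi,f_\pi(a))$ for some maps $f_\pi$. The arcs of colour $\pi$ also give $f_\pi=f_{\sigma(\pi)}$, so we can write $f(a)$ for $f_\pi(a)$. No vertex has two outgoing arcs of the same colour. Therefore $\varphi$ maps the directed path with colours $(c,1),\dots,(c,n+1)$ that starts at $(c^-,a)$ to the one that starts at $(c^-,f(a))$. This gives
\[\varphi(c,t,[a]_t)=(c,t,[f(a)]_t)\qquad\text{and}\qquad f(ac)=f(a)c.\]
Put $m=f(\id_y)$. Taking $a=\id_y$ yields $f(c)=mc$ for every $c$ with codomain $y$. Thus $\varphi=\varphi_m$.
\end{proof}

\subsection{From systems to graphs}\label{sec:gadgets}

The next lemma is a form of the \v{s}\'ip product, see~\cite[Section~4.4]{HN04}. It also follows from the constructions of~\cite[Section~4]{KPreg}, whose argument with shortest odd cycles we follow. Our gadgets do not have to be regular, which allows a short direct proof. They are built from subdivisions of $K_4$ with four odd faces, known as odd $K_4$'s~\cite{Ger88}.

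\begin{lemma}\label{lem:gadgets}
Let $I$ be a finite set. To every binary $I$-system $D$ of minimum indegree and outdegree at least $1$ one can assign a graph $D^*$ with $V(D)\subseteq V(D^*)$, in such a way that
\begin{enumerate}
\item the degree in $D^*$ of a vertex of $D$ is its total degree in $D$, and all other vertices of $D^*$ have degree at most $3$;
\item $D^*$ is connected if $D$ is;
\item for any two such systems $D$ and $E$, restriction to $V(D)$ is a bijection from $\Hom(D^*,E^*)$ to $\Hom(D,E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I=\{1,\dots,s\}$ and $g=4s+7$. For positive integers $a,b,c$ with $a+b+c=g$, let $T(a,b,c)$ arise from the complete graph on $\{1,2,3,4\}$ as follows. The edges $12,34$ become paths of length $a$, the edges $13,24$ paths of length $b$, and the edges $14,23$ paths of length $c$. We call these six paths \emph{threads}. The four triangles become $g$-cycles, and the three remaining cycles are even. The graph has $2g-2$ vertices and $2g$ edges.

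\begin{claim}\label{claim:injective}
\textit{Every homomorphism from $T(a,b,c)$ to a graph of odd girth $g$ is injective.}
\end{claim}
\noindent\textit{Proof of Claim~\ref{claim:injective}.}
It suffices to join any two distinct vertices $x,y$ by a path of odd length less than $g$. This is clear if they lie on a common $g$-cycle. Otherwise, they are inner vertices of opposite threads. By symmetry, let $x$ lie on the thread $12$ at distance $\alpha$ from $1$ along it, and $y$ on the thread $34$ at distance $\beta$ from $3$ along it. The two paths from $x$ to $y$ through the threads $13$ and $24$ have total length $2(a+b)$, and the two through $14$ and $23$ have total length $2(a+c)$. The paths through $13$ and $14$ have lengths $\alpha+b+\beta$ and $\alpha+c+a-\beta$, whose sum is odd. So in one of the two pairs both paths are odd, and the shorter of them has length at most $a+\max\{b,c\}<g$.\qedblack

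\medskip
For $1\leq l\leq 2s$ let $T_l=T(2,l+2,g-l-4)$. Since $2<l+2<g-l-4$, these graphs are pairwise non-isomorphic. In $T_l$, let $q$ be a vertex that is next to an end of a longest thread. An automorphism that fixes $q$ fixes its only neighbour of degree $3$. It then fixes the three threads at this neighbour, as their lengths are distinct, and so it is the identity.

On a $g$-cycle through $q$ there are two adjacent vertices opposite to $q$. One of them has degree $2$, and we call it $p$. A shortest odd cycle has no shortcuts, so $p$ and $q$ are at distance $(g-1)/2$ in $T_l$.

To obtain $D^*$, replace each arc $(x,y)$ of colour $i$ by a new copy $A$ of $T_{2i-1}$, a new copy $B$ of $T_{2i}$, and the three edges $xp_A$, $q_Aq_B$ and $p_By$. We call such copies \emph{blocks}. Properties (i) and (ii) are immediate. A cycle that is not contained in a block uses all three edges of some replaced arc, so it has length at least $(g-1)+3$. Hence $D^*$ has odd girth $g$, and all its $g$-cycles lie in blocks.

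Let $\psi\in\Hom(D^*,E^*)$. Every edge of a block lies on a $g$-cycle, and $\psi$ maps $g$-cycles to $g$-cycles. As blocks are connected and pairwise disjoint, $\psi$ maps each block into a block. By Claim~\ref{claim:injective} and the count of vertices and edges, it does so by an isomorphism.

Let $A,B$ be the blocks of an arc $(x,y)$ of colour $i$, and let $A',B'$ be their images. These are copies of $T_{2i-1}$ and $T_{2i}$ that are joined by an edge. So they are the blocks of an arc $(x',y')$ of colour $i$ in $E$, and $\psi(q_A)=q_{A'}$, $\psi(q_B)=q_{B'}$. By the choice of $q$, the maps $A\to A'$ and $B\to B'$ are the canonical identifications.

Each vertex $v$ of $D$ has an outgoing and an incoming arc. Thus $\psi(v)$ is a common neighbour of the vertices $p$ of two different blocks, one of odd and one of even index. This forces $\psi(v)\in V(E)$. It follows that $\psi(x)=x'$ and $\psi(y)=y'$ in the previous paragraph. So the restriction of $\psi$ to $V(D)$ is a homomorphism $D\to E$, and it determines $\psi$. Conversely, every homomorphism $D\to E$ extends to the blocks by the canonical identifications.
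\end{proof}

\subsection{Connected and disconnected graphs}\label{sec:proofs}

For a category $\K$, let $\Sigma(\K)$ be the monoid of all tuples $a=(a_i)_i$ with $a_i\in\K_i$ for each object $i$. The product is given by $(ba)_i=b_ja_i$, where $j$ is the codomain of $a_i$. If $\K$ consists of the components of a graph $G$ and all homomorphisms between them, then $\End(G)\cong\Sigma(\K)$. Also, $\Sigma(M)=M$ for a monoid $M$. Put
\[\kappa^*(M)=\min\{\kappa(\K)\mid\Sigma(\K)\cong M\}.\]

\begin{teo}\label{thm:disconnected}
Every category $\K$ is isomorphic to the category formed by some connected graphs of maximum degree at most $\kappa(\K)+1$ and all homomorphisms between them. Moreover, $\delta(M)\in\{\kappa^*(M),\kappa^*(M)+1\}$ for every monoid $M$.
\end{teo}
\begin{proof}
For the first statement, take the graphs $D_y^*$ given by Lemmas~\ref{lem:systems} and~\ref{lem:gadgets}. Their disjoint union represents $\Sigma(\K)$, so $\delta(M)\leq\kappa^*(M)+1$. Lemma~\ref{lem:lower}, applied to the components of a graph that represents $M$, gives $\kappa^*(M)\leq\delta(M)$.
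\end{proof}

Thus an arbitrary class of monoids can be represented with bounded degree if and only if $\kappa^*$ is bounded on it.

\begin{remark}
The number $\kappa^*(M)$ can be found by a finite search, because the minimum is attained by a category with at most $2|M|$ morphisms. To see this, let $M$ be non-trivial and $\Sigma(\K)\cong M$. Since $|M|=\prod_i|\K_i|$, the sets $\K_i$ of size at least $2$ contain at most $|M|$ morphisms in total. An object with $|\K_i|=1$ that is not the codomain of one of these morphisms can be deleted without changing $\Sigma(\K)$ or $\kappa(\K)$.
\end{remark}

\mainthm*
\begin{proof}
The lower bounds follow from Lemmas~\ref{lem:lower} and~\ref{lem:zero}. The first part of Theorem~\ref{thm:disconnected}, for $\K=M$, gives $\dc(M)\leq\kappa(M)+1$.

Now let $\K$ have two objects $x$ and $y$. Its morphisms are the elements of $M$, viewed as morphisms $x\to x$, a single morphism $z:x\to y$, and $\id_y$. Then $\Sigma(\K)\cong M^0$. For $c\in M$, a $k$-chain for $\ker c$ on $M$ extends to $\K_x$ by making $\{z\}$ a class throughout. The remaining kernels are trivial, since $\K_y=\{\id_y\}$. Hence $\kappa(\K)\leq\kappa(M)$, and Theorem~\ref{thm:disconnected} gives $\delta(M^0)\leq\kappa(M)+1$.
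\end{proof}

The passage from chains of congruences to actions on trees in the next proof goes back to Rhodes~\cite{Rho91}.

\classes*
\begin{proof}
By Theorem~\ref{thm:main}, (iii) implies (ii), and (i) implies (iii) because $\kappa(M)\leq\delta(M^0)$. Clearly (ii) implies (i). By Lemma~\ref{lem:lower}, (iv) implies (iii).

Assume that $\kappa\leq k$ on $\mathcal M$, and let $M\in\mathcal M$. Take a $k$-chain $\theta_0\subseteq\dots\subseteq\theta_n$ for $\ker 0$ in $M^0$. Note that $\theta_n$ has only one class. Let $T$ have as vertices the pairs $(t,C)$, where $C$ is a class of $\theta_t$, and join $(t-1,C)$ to $(t,C')$ if $C\subseteq C'$. This is a tree of maximum degree at most $k+1$. Left multiplication defines an action of $M$ on $T$ by endomorphisms. It is faithful, since $m$ sends $(0,\{1\})$ to $(0,\{m\})$. This proves (iv).
\end{proof}

\section{Computing the branching number}

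We start with a case in which a suitable chain can be written down directly.

\begin{obs}\label{obs:Lclasses}
Let $k\geq 2$. If for each $c\in M$ the map $a\mapsto ac$ is at most $(k-1)$-to-one on every $\mathcal L$-class, then $\kappa(M)\leq k$.
\end{obs}
\begin{proof}
List the $\mathcal L$-classes as $L_1,\dots,L_n$ so that each $L_1\cup\dots\cup L_t$ is a left ideal. Let $\theta_t$ agree with $\ker c$ on this ideal, and let all its other classes be singletons. This is a $k$-chain for $\ker c$.
\end{proof}

In a completely simple semigroup, right translations are injective on $\mathcal L$-classes. So every such semigroup with an adjoined identity is represented by a connected subcubic graph. This extends the result on rectangular bands from~\cite{KPsparse}.

\subsection{Minimal congruences}

For the monoids of Theorem~\ref{thm:exact}, we show that any maximal chain will do. The proof uses traces in the sense of tame congruence theory~\cite{HM88}, but needs no results from that theory.

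\begin{lemma}\label{lem:minimal}
Let $M\in\DS$ have only nilpotent subgroups, let $X$ be an $M$-set, and let $\beta$ be minimal among the congruences on $X$ other than equality. Then one of the following holds:
\begin{enumerate}
\item every class of $\beta$ has at most $2$ elements;
\item for some prime $p$, every class of $\beta$ has at most $p$ elements, and $(gx,x)\in\beta$ for some $x\in X$ and some element $g$ of order $p$ in a subgroup of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By minimality, $\beta$ is generated by each of its pairs $(x,y)$ with $x\neq y$. That is:
\begin{equation}\label{eq:generate}
\text{each class of $\beta$ is connected in the graph with edges $\{mx,my\}$, $m\in M$.}
\end{equation}
Say that $m\in M$ \emph{collapses} if it is constant on every class of $\beta$. If $m$ collapses, then so does every element of $MmM$. The identity does not collapse. Choose a non-collapsing $u$ with $MuM$ minimal, and let $J$ be its $\mathcal J$-class. Then an element of $MuM$ collapses if and only if it is not in $J$.

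Take $(x,y)\in\beta$ with $ux\neq uy$. By~\eqref{eq:generate} for the pair $(ux,uy)$, the points $x$ and $y$ are joined by a path with edges $\{mux,muy\}$. The map $u$ separates the ends of one of these edges, so $umu$ does not collapse for some $m$. Hence $u$, $mu$ and $umu$ lie in $J$. By (G3), $J$ contains an idempotent $e$. Since $M\in\DS$, the class $J$ is closed under multiplication.

By (G4), $G=eMe\cap J$ is a group, and it acts on $eX$ by permutations. A \emph{trace} is a class of the restriction of $\beta$ to $eX$ that has at least two elements. Traces exist because $e$ does not collapse, and $G$ permutes them.

\begin{claim}\label{claim:trace}
\textit{Let $U$ be a trace and $K=\{g\in G\mid gU=U\}$. Either $|U|=2$, or $|U|$ is a prime and $K$ induces on $U$ a cyclic group of order $|U|$. Consequently, two elements of $G$ that agree at one point of $U$ agree on all of $U$.}
\end{claim}
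\noindent\textit{Proof of Claim~\ref{claim:trace}.}
Let $x,y\in U$ be distinct. Join two points of $U$ by a path as in~\eqref{eq:generate}, and apply $e$ to it. We obtain a walk in $U$ with steps $\{emex,emey\}$. Each $eme$ collapses or lies in $G$, and in the latter case it lies in $K$. So the graph on $U$ with edges $\{gx,gy\}$, $g\in K$, is connected.

Suppose that $|U|\geq 3$. Then this graph has more than one edge, so $K$ moves a point of $U$. Choosing $x$ and $y$ in one orbit shows that $K$ is transitive on $U$. A $K$-invariant equivalence relation that relates distinct points $x,y$ contains all edges of their graph, so $K$ is primitive on $U$. Maximal subgroups of nilpotent groups are normal and have prime index. Hence $K$ induces a cyclic group of prime order $|U|$.

If $g_1,g_2\in G$ agree at a point of $U$, then $g_1^{-1}g_2$ fixes this point and so belongs to $K$. In both cases it then fixes all of $U$.\qedblack

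\begin{claim}\label{claim:kernel}
\textit{If $(x,y)\in\beta$ and $ex=ey$, then $wx=wy$ for every $w\in eM$.}
\end{claim}
\noindent\textit{Proof of Claim~\ref{claim:kernel}.}
We can assume that $w\in J$, since otherwise $w$ collapses, and that the class $B$ of $x$ and $y$ has at least two elements. Fix a trace $U$, and let $\mathcal V$ be the set of all $v\in Me\cap J$ with $vU\subseteq B$. Apply~\eqref{eq:generate} to two distinct points of $U$. Each edge within $B$ lies in a set $vU$ with $v=me\in\mathcal V$. So these sets cover $B$, and any two of them are linked by a sequence of such sets in which consecutive ones intersect.

Let $v\in\mathcal V$. As $J$ is closed under multiplication, $ev$ and $wv$ lie in $G$. In particular, $evU$ is a trace. It is contained in $eB$, which lies in one class of $\beta$ on $eX$. Thus
\begin{equation}\label{eq:trace}
eB=evU\quad\text{for every $v\in\mathcal V$.}
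\end{equation}
Put $g_v=(wv)(ev)^{-1}\in G$. Then $wz=g_vez$ for all $z\in vU$. If $z\in v_1U\cap v_2U$, then $g_{v_1}$ and $g_{v_2}$ agree at $ez$. By Claim~\ref{claim:trace}, they agree on the whole trace $eB$. It follows that all the $g_v$ agree on $eB$. So for a single $g\in G$ we have $wz=gez$ for all $z\in B$, and the claim follows.\qedblack

\medskip
By Claim~\ref{claim:kernel}, the relation $\{(x,y)\in\beta\mid ex=ey\}$ is a congruence. It differs from $\beta$ because $e$ does not collapse, so it is equality. Hence $e$ is injective on each class of $\beta$. By~\eqref{eq:trace}, every class with at least two elements has exactly $|U|$ elements, where $U$ is a fixed trace.

If $|U|=2$, then (i) holds. Otherwise, $|U|$ is a prime $p$ that divides the order of the group $K$ of Claim~\ref{claim:trace}. Any $g\in K$ of order $p$ and any $x\in U$ then satisfy (ii).
\end{proof}

\exact*
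\begin{proof}
The lower bounds follow from Lemmas~\ref{lem:prime} and~\ref{lem:zero}. By Theorem~\ref{thm:main}, it remains to show that $\kappa(M)\leq p(M)$.

Let $c\in M$, and take a maximal chain of left congruences $\theta_0\subsetneq\dots\subsetneq\theta_n$ from equality to $\ker c$. Then $\theta_t$ induces a minimal non-trivial congruence on the $M$-set $M/\theta_{t-1}$, and we apply Lemma~\ref{lem:minimal}. In case (i), each class of $\theta_t$ contains at most $2\leq p(M)$ classes of $\theta_{t-1}$. In case (ii) it contains at most $p$ such classes, and $(ga,a)\in\theta_t\subseteq\ker c$ for some $a\in M$ and some $g$ of order $p$. Then $g(ac)=ac$, so $p\leq p(M)$. Hence we have a $p(M)$-chain.
\end{proof}

\subsection{Pseudovarieties}

Outside $\DS$, the example of matrix units from Section~3 can always be imitated.

\begin{lemma}\label{lem:notDS}
If $M\notin\DS$, then for every $n\geq 1$ some quotient $Q$ of $M^n$ has $\kappa(Q)\geq 2^n$.
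\end{lemma}
\begin{proof}
There is a regular $\mathcal J$-class $J$ with elements $x,y\in J$ such that $xy\notin J$. Let $L$ be the $\mathcal L$-class of $y$. By (G3) and (G2), there are an idempotent $f\mathrel{\mathcal L}x$ and an element $a\in L$ with $a\mathrel{\mathcal R}f$. Then $x=xf\in xaM$, so $xa\in J$. By (G1), $xa\in L$. In particular, $a\neq y$.

Let $Z$ be the ideal of $M^n$ consisting of the tuples with some entry $z$ such that $J\not\subseteq MzM$. Note that $z=xy$ is such an entry, and that $Z$ is disjoint from $L^n$. Let $Q$ be obtained from $M^n$ by identifying the elements of $Z$ to a zero. We apply Observation~\ref{obs:jump} to $Y=\{a,y\}^n\subseteq Q$ and $c=0$.

Suppose that a left congruence relates distinct $w,w'\in Y$, say with $w_l=a$ and $w'_l=y$. Let $m$ have entry $x$ in position $l$ and entry $1$ elsewhere. Then $mw\in L^n$ and $mw'=0$ in $Q$. Every element of $L^n$ is a left multiple of $mw$, so it is related to $0$. In particular, all elements of $Y$ are related.
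\end{proof}

\pseudo*
\begin{proof}
A monoid that is not a group has an idempotent $e\neq 1$. So $\mathbf V$ contains the two-element monoid $\{1,e\}$. Since $M^0$ is a quotient of $M\times\{1,e\}$, the class $\mathbf V$ is closed under adjoining a zero.

If $\mathbf V\not\subseteq\DS$, then $\kappa$ is unbounded on $\mathbf V$ by Lemma~\ref{lem:notDS}, and so is $\delta$ by Theorem~\ref{thm:classes}. If $\mathbb Z_p\in\mathbf V$ for a prime $p\geq d$, then $\mathbf V$ contains $(\mathbb Z_p^0)^0$, which needs degree $p+1>d$ by Theorem~\ref{thm:exact}.

Conversely, assume that both conditions hold, and let $M\in\mathbf V$. Each subgroup $H$ of $M$ is a quotient of the submonoid $H\cup\{1\}$, so it belongs to $\mathbf V$. Hence the subgroups of $M$ are nilpotent and $p(M)<d$. Theorem~\ref{thm:exact} gives $\dc(M)\leq d$.
\end{proof}

\creg*
\begin{proof}
Let $\mathcal M$ be the class in question. It is contained in $\DS$ and closed under adjoining a zero. By Theorem~\ref{thm:exact}, the condition is sufficient. If infinitely many primes $p$ divide the orders of groups in $\mathbf H$, then the monoids $(\mathbb Z_p^0)^0$ show that $\delta$ is unbounded on $\mathcal M$.

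Suppose now that $\mathbf H$ contains a group that is not nilpotent. Such a group has a maximal subgroup that is not normal. Its action on the cosets gives a primitive permutation group $G\in\mathbf H$ on a set $\Omega$ with $|\Omega|\geq 3$. Fix $\omega\in\Omega$. The stabiliser $G_\omega$ is its own normaliser, so $\omega$ is the only point that it fixes.

For $n\geq 2$, let $X$ be obtained from $n$ copies of $\Omega$ by identifying the copies of $\omega$, and let $\iota_1,\dots,\iota_n:\Omega\to X$ be the inclusions. Let $\Lambda$ be the set of maps $\lambda:X\to\Omega$ such that $\lambda\iota_i\in G$ for all $i$. It contains the map $\lambda_0$ with $\lambda_0\iota_i=\id$ for all $i$, and $g\lambda\in\Lambda$ whenever $g\in G$ and $\lambda\in\Lambda$. Let $N$ consist of the identity of $X$, the constant maps $X\to X$, and the maps $\iota_i\lambda$ with $\lambda\in\Lambda$.

Since $(\iota_i\lambda)(\iota_j\mu)=\iota_i\bigl((\lambda\iota_j)\mu\bigr)$, the set $N$ is a monoid. Each element of $N$ permutes its own image, so $N$ is completely regular. The elements of a subgroup of $N$ have a common image, and the subgroup acts faithfully on it. So each subgroup of $N$ is trivial or embeds in $G$. Thus $N$ and $N^0$ belong to $\mathcal M$.

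\begin{claim}\label{claim:simple}
\textit{A congruence on the $N$-set $X$ that relates two distinct points relates all points.}
\end{claim}
\noindent\textit{Proof of Claim~\ref{claim:simple}.}
Let $x\neq y$ be related. We first find $\lambda\in\Lambda$ with $\lambda(x)\neq\lambda(y)$. If $\lambda_0$ does not separate them, then $x=\iota_i(\alpha)$ and $y=\iota_j(\alpha)$ with $i\neq j$ and $\alpha\neq\omega$. In that case choose $g\in G_\omega$ with $g\alpha\neq\alpha$, and define $\lambda$ by $\lambda\iota_j=g$ and $\lambda\iota_l=\id$ for $l\neq j$.

For every $l$, applying $\iota_l\lambda$ shows that the congruence relates two distinct points of $\iota_l(\Omega)$. The maps $\iota_lg\lambda_0$, $g\in G$, act on this set as $G$ acts on $\Omega$. By primitivity, $\iota_l(\Omega)$ lies in one class. All these sets share a point, so $X$ is a single class.\qedblack

\medskip
Left multiplication by $N$ acts on the set $Y$ of constant maps as $N$ acts on $X$. By Claim~\ref{claim:simple} and Observation~\ref{obs:jump} with $c=0$, we get $\kappa(N^0)\geq|X|>n$. Theorem~\ref{thm:classes} completes the proof.
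\end{proof}

With $G=S_3$, this proof shows that already the completely regular monoids whose subgroups have order at most $6$ need unbounded degree.

\section{Discussion}

Theorem~\ref{thm:main} leaves two possible values for $\dc(M)$, and we do not have a general criterion for choosing between them. The larger one occurs for all monoids in Theorem~\ref{thm:exact}. The smaller one occurs for $M=\End(K_{1,d})$ with $d\geq 3$. To see this, number the leaves $1,\dots,d$, and let $a_l$ send the leaf $2$ to $l$ and all other leaves to $1$. The maps $a_1,\dots,a_d$ lie in one class of $\ker a_1$. Suppose that a left congruence relates $a_l$ and $a_{l'}$, where $l\notin\{1,l'\}$. Multiplying by the map that sends $l$ to $h$ and all other leaves to $1$ shows that it relates $a_h$ and $a_1$, for every $h$. By Observation~\ref{obs:jump}, $\kappa(M)=\dc(M)=d$. Is there an algebraic description of the monoids with $\dc(M)=\kappa(M)$?

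A chain of left congruences has at most $|M|$ distinct terms. So deciding whether $\kappa(M)\leq k$ from a multiplication table is in NP, and the graphs that we construct for Theorem~\ref{thm:main} have order polynomial in $|M|$. Can $\kappa(M)$ be computed in polynomial time?

Theorem~\ref{thm:classes} applies to every pseudovariety that contains a non-group, but Theorem~\ref{thm:pseudo} makes the condition explicit only when the groups are nilpotent. Observation~\ref{obs:Lclasses} and Theorem~\ref{thm:creg} show that other groups can be harmless or not, depending on how they sit in the monoid. It would be interesting to describe by forbidden divisors all pseudovarieties on which $\kappa$ is bounded.

Finally, the theorem of Babai and Pultr~\cite{BP80} concerns excluded topological minors, and our lower bounds only concern the degree. Which classes of monoids can be represented by graphs that exclude a fixed topological minor? In particular, is this possible for all commutative monoids, or for all aperiodic ones?

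\end{document}
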